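\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\cart}{\,\square\,}
\newcommand{\cls}[1]{\mathbf{#1}}
\newcommand{\fpt}{\cls{FPT}}
\newcommand{\fom}{\mathrm{FO{+}MOD}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Dichotomy Theorems for Factored Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
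A factored graph is a formula of products and unions over $k$ graphs with at most $n$ vertices each. It can describe a graph with $N=n^k$ vertices. Gupta, Huang, Impagliazzo, Woo and Ye asked which problems can be solved on the formula substantially faster than on the graph it describes, and they classified three problems.

We answer this question for several entire families of problems, and in each of them the boundary is first-order definability. Assuming the nonuniform Exponential Time Hypothesis, a Datalog query is fixed-parameter tractable on factored inputs if it is first-order definable, and needs time $N^{\Omega(1)}$ otherwise. The same dichotomy holds for all finite-domain constraint satisfaction problems. It also holds for every graph class that is closed under disjoint unions and is either minor-closed, or hereditary and of bounded degree. Without any hypothesis, we show that every problem that is $\cls{P}$-hard under first-order reductions with order becomes $\cls{XP}$-hard on factored inputs and needs time $N^{\Omega(1)}$. In contrast, some problem that is $\cls{P}$-complete under logspace reductions becomes fixed-parameter tractable.
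\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Large graphs are often assembled from a few small ones. A grid is a product of paths, and the state space of a concurrent system is a product of the state spaces of its processes. An algorithm that receives the small pieces can always multiply them out and then solve the problem on the result. The question is when it can do much better.

Gupta, Huang, Impagliazzo, Woo and Ye \cite{GHIWY} made this question precise by introducing \emph{factored graphs}. They found three different behaviors. Counting cliques of a fixed size is fixed-parameter tractable, reachability is $\cls{XNL}$-complete, and the lexicographically first maximal independent set problem is $\cls{XP}$-complete. Their goal was to characterize the tractable problems, but each of these results concerns one problem and has its own proof. They also left open whether their $\cls{XP}$-completeness result has any direct connection to the $\cls{P}$-completeness of the underlying problem.

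In this paper we give such a characterization for several large families, and we supply the connection. One of the families consists of all queries expressible in Datalog, the standard language for recursive queries. There the answer is that a factored representation helps exactly when the recursion can be eliminated.

\subsection{Definition of Factored Graphs}

We use the model of \cite{GHIWY}. Graphs are directed and may have loops; an undirected graph is a symmetric graph without loops. The products $A\times B$ and $A\cart B$ both have vertex set $V(A)\times V(B)$. An edge of the tensor product $A\times B$ follows an edge in both coordinates. An edge of the Cartesian product $A\cart B$ follows an edge in one coordinate and keeps the other fixed. The union $A\cup B$ unites the vertex sets and the edge sets, which may overlap.

A \emph{factored graph of complexity $(n,k)$} is a formula over these operations with at most $k$ leaves, each labeled by a graph with at most $n$ vertices. The vertices of the leaves are numbers. The vertices of the resulting graph are flattened tuples of numbers, ordered lexicographically. We write $N$ for the number of these vertices. The \emph{factored version} of a problem takes such a formula as its input. Section~\ref{sec:separable} extends the model to inputs with several relations.

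The factored version is \emph{fixed-parameter tractable} (in $\fpt$) if it can be solved in time $g(k)n^{O(1)}$ for some computable $g$. Our lower bounds establish a strong form of the opposite.

\begin{definition}
A problem \emph{resists factoring} if there is an $\eps>0$ such that, for every function $g$ and constant $C$, no deterministic algorithm solves its factored version in time $g(k)\,n^C N^{\eps}$.
\end{definition}

For a problem in $\cls{P}$, this says that multiplying out the formula is optimal up to a polynomial.

\subsection{Our Contributions}

A graph class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{additive} if it is closed under disjoint unions. For a finite structure $H$, let $\CSP(H)$ be the class of structures that have a homomorphism to $H$. We abbreviate the nonuniform Exponential Time Hypothesis (Hypothesis~\ref{hyp:eth}) as ETH.

\begin{theorem}[Dichotomy]\label{thm:main}
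Let $\Pi$ be any of the following:
\begin{enumerate}[(a)]
\item a Boolean Datalog query;
\item $\CSP(H)$ for a finite structure $H$;
\item an additive hereditary class of undirected graphs of bounded degree;
\item an additive minor-closed class of undirected graphs.
\end{enumerate}
If $\Pi$ is first-order definable, then its factored version is in $\fpt$. Otherwise, assuming ETH, $\Pi$ resists factoring.
\end{theorem}

For example, line graphs and cographs can be recognized in $\fpt$ time from a factored representation, while forests, bipartite graphs and planar graphs cannot. Some hypothesis is unavoidable at present. If $\Pi$ is decidable in polylogarithmic space, as these three classes are, then its factored version is in $\cls{PSPACE}$. Proving it intractable would therefore prove $\cls{P}\ne\cls{PSPACE}$.

The lower bounds come from two theorems that make no definability assumption at all. Let $Q$ be a class of structures closed under homomorphisms. Call $Q$ \emph{finitely generated} if there is an $M$ such that every $A\in Q$ receives a homomorphism from a member of $Q$ with at most $M$ elements. Call it \emph{finitely generated on treewidth $t$} if this holds for all $A\in Q$ of treewidth at most $t$.

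\begin{theorem}[Homomorphism-Closed Properties]\label{thm:hom}
Assume ETH. If $Q$ is closed under homomorphisms and, for some $t$, is not finitely generated on treewidth $t$, then $Q$ resists factoring.
\end{theorem}

\begin{theorem}[Hereditary Properties]\label{thm:her}
Assume ETH. If an additive hereditary class of undirected graphs has, for some $\Delta$, infinitely many minimal forbidden induced subgraphs of maximum degree at most $\Delta$, then it resists factoring.
\end{theorem}

The tractable side extends the clique counting algorithm of \cite{GHIWY} to a whole logic. Let $\fom$ be first-order logic with the vertex order and with quantifiers that count modulo a constant.

\begin{theorem}[First-Order Logic is in $\fpt$]\label{thm:fo}
Let $\psi$ be an $\fom$ formula with at most $q$ variables, where $q\ge2$. The tuples satisfying $\psi$ in a factored graph of complexity $(n,k)$ can be counted with $g(k,\psi)\,n^{q}$ arithmetic operations, for a computable function $g$.
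\end{theorem}

Finally, we relate ordinary completeness to completeness on factored inputs. The reductions below may use the order of the input, but no built-in arithmetic (Definition~\ref{def:red}).

\begin{theorem}[Transfer of Completeness]\label{thm:transfer}
Let $\cls{C}\in\{\cls{L},\cls{NL},\cls{P}\}$, and let $\Pi$ be an isomorphism-invariant problem that is $\cls{C}$-hard under first-order reductions. Then the factored version of $\Pi$ is $\cls{XC}$-hard, and it is $\cls{XC}$-complete if $\Pi\in\cls{C}$. If $\cls{C}=\cls{P}$, then $\Pi$ resists factoring unconditionally.
\end{theorem}

The type of reduction matters.

\begin{proposition}\label{prop:counter}
There is a graph problem that is $\cls{P}$-complete under logspace reductions and whose factored version is in $\fpt$.
\end{proposition}

\subsection{Technical Overview}

\subsubsection{First-Order Logic}
In a factored graph, adjacency is decided by a bounded amount of information from each coordinate. We call relations of this kind \emph{separable}, and show that they are closed under quantification. This gives Theorem~\ref{thm:fo}. It also shows that first-order reductions map factored inputs to factored inputs, which gives Theorem~\ref{thm:transfer}.

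\subsubsection{Homomorphism-Closed Properties}
Theorem~\ref{thm:hom} is the main technical result. We start from a large minimal member $F$ of $Q$ and attach clauses of a CNF formula to its elements. We split the variables into $d$ blocks, one for each coordinate. For each assignment we build a copy of a $d$-th power of $F$, and we disable a diagonal point $(w,\dots,w)$ when the assignment violates a clause attached to $w$. A satisfying assignment leaves the diagonal copy of $F$ intact, so the instance is in $Q$.

The difficulty is the converse. Separable relations cannot test whether two coordinates hold the same $w$, so the off-diagonal points cannot be removed. They may contain some other member of $Q$, about which we know nothing. It would help to choose $F$ minimal in the homomorphism order, but such an $F$ need not exist: the odd cycles form an infinite descending chain.

We therefore choose $F$ minimal only among structures with an elimination ordering of a given width and height. These structures have finitely many cores. We then construct a power of $F$ that \emph{stays in this class}. Its description uses a number of colors that depends on the width but not on the height. By minimality, an instance can lie in $Q$ only if $F$ itself maps into it. A rigidity argument then forces this map onto the diagonal.

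\subsubsection{Hereditary Properties}
A large connected obstruction $F$ of bounded degree has two vertices at distance $\Omega(\log|F|)$. We take many disjoint copies of $F$ and rename them between consecutive distance layers, so that following a copy from one end to the other evaluates a CNF formula. Deleting suitable vertices at the two ends leaves a complete copy exactly when the formula is satisfiable.

\subsection{Related Work}

The complexity of succinctly described graphs was first studied for circuit encodings \cite{GW,PY}. For such encodings Veith \cite{Veith} proved that completeness under projections lifts to the succinct version, and Theorem~\ref{thm:transfer} follows this pattern. Rice-like theorems for circuit encodings \cite{GGPT} show that even first-order properties are typically hard, so the boundary there is different from ours. The parameterized complexity of products of $k$ automata was studied in \cite{DLS,Wehar}. Unconditional lower bounds have recently been proved for pushdown reachability \cite{BM} and for Weisfeiler--Leman equivalence \cite{OAI}.

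Theorem~\ref{thm:fo} is an application of the composition method of Feferman and Vaught \cite{FeV,Mak}. A similar closure argument is used for structures given by decision diagrams of bounded width \cite{MO}. Splitting the variables of a formula into blocks is standard \cite{PW}.

Ajtai and Gurevich \cite{AG} proved that a first-order definable Datalog query is finitely generated. Rossman \cite{Ros} extended this to all homomorphism-closed properties. Our proof yields the Ajtai--Gurevich theorem for $\fom$, unconditionally (Corollary~\ref{cor:ag}). The use of cores of bounded tree-depth comes from \cite{NO,Ros}, and the use of cores to force a homomorphism onto a prescribed pattern comes from Grohe \cite{Grohe}. Amarilli and Ceylan \cite{AC} proved a dichotomy for homomorphism-closed queries in the different setting of probabilistic graphs.

For finite $H$, Larose and Tesson \cite{LT}, building on \cite{LLT}, showed that $\CSP(H)$ is first-order definable or $\cls{L}$-hard. We use their gadget in Section~\ref{sec:csp}. It relies on a finite template, and so does not apply to general Datalog queries.

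\subsection{Outline}

Section~\ref{sec:prelim} sets up separable structures and a criterion for lower bounds. Section~\ref{sec:fo} proves Theorem~\ref{thm:fo}, and Section~\ref{sec:transfer} proves Theorem~\ref{thm:transfer} and Proposition~\ref{prop:counter}. Sections~\ref{sec:hom} and~\ref{sec:her} prove Theorems~\ref{thm:hom} and~\ref{thm:her}, and together complete the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and Homomorphisms}

Structures are finite and nonempty, over a fixed finite signature $\sigma$ of relations of positive arity. Distance, connected components and treewidth refer to the Gaifman graph, in which two elements are adjacent if they occur in a common tuple. An element is \emph{isolated} if it occurs in no tuple. For a set $S$ of elements, $A|S$ denotes the structure that keeps the universe of $A$ and only those tuples that lie inside $S$.

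We write $A\to A'$ if there is a homomorphism from $A$ to $A'$. A \emph{core} is a structure whose endomorphisms are all automorphisms. Every structure maps to an induced substructure that is a core. A finitely generated homomorphism-closed class is first-order definable, since it is a finite union of conjunctive queries.

A structure has \emph{tree-depth} at most $h$ if there is a rooted forest on its universe, with at most $h$ levels, in which every tuple lies on one path from a root to a leaf.

\begin{lemma}[\cite{NO,Ros}]\label{lem:td}
For fixed $\sigma$ and $h$, there are finitely many cores of tree-depth at most $h$, up to isomorphism.
\end{lemma}

\begin{proof}
In a core, no two sibling subtrees are isomorphic over their common ancestors, since one could be folded onto the other. The same holds for two trees of the forest. Induction from the leaves upwards bounds the size of every subtree, and then of the forest.
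\end{proof}

Datalog programs have no negation and no inequalities, so a Datalog query $Q$ is closed under homomorphisms. We need one standard fact \cite{AG,FV}, proved by unfolding a derivation: if every rule has at most $t+1$ variables, then every member of $Q$ receives a homomorphism from a member of $Q$ of treewidth at most $t$.

\subsection{Separable Structures}\label{sec:separable}

Let $V=V_1\times\dots\times V_d$. For $\bar x\in V^r$, let $\bar x_i\in V_i^r$ list the $i$-th coordinates of the entries of $\bar x$.

\begin{definition}[Separable Structure]
A relation $R\subseteq V^r$ is \emph{separable with $\gamma$ colors} if there are \emph{colorings} $c_i:V_i^r\to[\gamma]$ and a \emph{table} $T\subseteq[\gamma]^d$ such that
\[
\bar x\in R\iff (c_1(\bar x_1),\dots,c_d(\bar x_d))\in T .
\]
A \emph{separable structure of complexity $(n,k)$} has such a universe $V$, with $|V_i|\le n$, and all its relations are separable with $\gamma$ colors, where $d+\gamma\le k$. It is presented by its colorings and tables. Each $V_i$ is ordered, and $V$ is ordered lexicographically.
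\end{definition}

To show that a relation is separable, we will say what each coordinate \emph{reports}. The report is its color.

\begin{lemma}[Normal Form]\label{lem:nf}
The following conversions take time $g(k)n^2$. In each, the new parameter is bounded by a computable function of $k$.
\begin{enumerate}[(a)]
\item A factored graph $G$ of complexity $(n,k)$ can be converted to a separable structure with coordinates of size at most $kn+1$, in which a unary relation is $V(G)$ and a binary relation is $E(G)$. The order of $V(G)$ is preserved.
\item A separable graph can be converted to a factored graph with the same vertices, the same edges and the same $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pad each vertex on the right to length $k$ with a new least symbol $\bot$. Each coordinate ranges over $\bot$ and the vertices of the leaves. Given a pair $(a,b)$, a coordinate reports whether $a=b$ and whether each of $a,b$ is $\bot$. For every leaf, it also reports whether $a$ and $b$ are vertices of the leaf and whether $(a,b)$ is an edge of it. Distributing the products over the unions writes $G$ as a union of formulas without unions. The reports determine membership in the vertex set and the edge set of each of them.

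(b) Let $G_{i,a}$ be the graph on $V_i$ with edge set $c_i^{-1}(a)$. Take the union of $G_{1,a_1}\times\dots\times G_{d,a_d}$ over all $(a_1,\dots,a_d)\in T$, together with the product of the edgeless graphs on $V_1,\dots,V_d$.
\end{proof}

For a problem on graphs, possibly with distinguished vertices, the factored version takes a factored graph as input. For any other signature it takes a separable structure, and $N=|V|$. By Lemma~\ref{lem:nf}(b), in both cases it suffices for a reduction to output a separable structure.

\subsection{Parameterized Complexity and ETH}

The classes $\cls{XL}$, $\cls{XNL}$ and $\cls{XP}$ contain the parameterized problems decided in space $f(k)\log n$, nondeterministic space $f(k)\log n$, and time $n^{f(k)}$, respectively, for a computable $f$. Hardness for them is under $\fpt$-reductions. Algorithms may run in any sequential model that is polynomially related to Turing machines.

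\begin{hypothesis}[Nonuniform ETH]\label{hyp:eth}
There are $\delta>0$ and an integer $c$ such that, for all sufficiently large $v$, no Boolean circuit of size $2^{\delta v}$ decides satisfiability of 3-CNF formulas with $v$ variables and $cv$ clauses.
\end{hypothesis}

By the sparsification lemma \cite{IPZ}, dropping the bound on the number of clauses gives an equivalent hypothesis. We use this form of ETH because our reductions take an obstruction as advice, and obstructions may exist only at a sparse set of sizes.

\begin{lemma}[Lower Bound Criterion]\label{lem:crit}
Assume ETH. Suppose there is a constant $b$ with the following property. For all $d,\beta\ge1$ there are a $\gamma$ and infinitely many $\ell$ for which a circuit of size $2^{b\ell}$ reduces satisfiability of 3-CNF formulas with $d\ell$ variables and $\beta\ell$ clauses to $\Pi$. The circuit outputs a separable structure with $\gamma$ colors and at most $d+2$ coordinates, each of size at most $2^{b\ell}$. Then $\Pi$ and its complement resist factoring.
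\end{lemma}

\begin{proof}
There is an absolute constant $e\ge1$ such that time $T$, on inputs of length at most $T$, can be simulated by circuits of size $O(T^e)$. Put $\eps=\delta/(12eb)$, and suppose that an algorithm runs in time $g(k)n^CN^\eps$. Choose $d\ge 4eb(C+2)/\delta$, and set $\beta=cd$ and $v=d\ell$.

The parameter of the output does not depend on $\ell$. Moreover, $n\le 2^{bv/d}$ and $N\le 2^{b(d+2)\ell}\le2^{3bv}$. Composing the reduction, Lemma~\ref{lem:nf}(b) if needed, and the algorithm gives circuits of size
\[
O\bigl(2^{\,eb(C+2)v/d+3eb\eps v}\bigr)=O(2^{\delta v/2})
\]
for infinitely many $v$. This contradicts ETH.
\end{proof}

\section{First-Order Logic on Factored Graphs}\label{sec:fo}

Theorem~\ref{thm:fo} follows from a closure property, which we will use again in the next two sections.

\begin{lemma}[Closure]\label{lem:closure}
Let $\psi$ be an $\fom$ formula with at most $q$ variables. On a separable structure with $\gamma$ colors, $\psi$ defines a separable relation, and the number of colors depends only on $\psi$ and $\gamma$. The new presentation can be computed with $g(k,\psi)n^q$ operations. The new $i$-th coloring depends only on $V_i$ and the old $i$-th colorings, and the new table depends only on the old tables.
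\end{lemma}

\begin{proof}
We use induction on $\psi$. For equality and order, each coordinate reports one of $<$, $=$, $>$. Permuting, repeating or adding variables only changes the arguments of the colorings. For a Boolean combination, each coordinate reports its colors for the subformulas.

Now let $\theta(\bar x,y)$ have colorings $c_i$ and table $T$. Put
\[
m_i(\bar x_i,a)=|\{y_i\in V_i: c_i(\bar x_i,y_i)=a\}|.
\]
The number of $y$ satisfying $\theta(\bar x,y)$ equals
\begin{equation}\label{eq:count}
\sum_{(a_1,\dots,a_d)\in T}\ \prod_{i=1}^d m_i(\bar x_i,a_i).
\end{equation}
For an existential quantifier, coordinate $i$ reports, for each color $a$, whether $m_i(\bar x_i,a)$ is zero. This determines whether \eqref{eq:count} is zero. For a quantifier that counts modulo $p$, it reports each $m_i(\bar x_i,a)$ modulo $p$. This determines \eqref{eq:count} modulo $p$. Each step scans at most $n^q$ tuples in each coordinate.
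\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
Apply Lemma~\ref{lem:nf}(a), restrict all variables of $\psi$ to $V(G)$, and apply Lemma~\ref{lem:closure}. The resulting relation has $\sum_{a\in T}\prod_i|c_i^{-1}(a_i)|$ tuples.
\end{proof}

The same proof shows that every first-order definable class of $\sigma$-structures has a factored version in $\fpt$. This is the tractable half of Theorem~\ref{thm:main}.

\section{Completeness on Factored Graphs}\label{sec:transfer}

\subsection{Problem Definition}

\begin{definition}\label{def:red}
A \emph{first-order reduction} of dimension $j$ maps an ordered structure $A$ to a structure with universe $A^j$, whose relations are defined by fixed $\fom$ formulas. It must be correct on all sufficiently large $A$. A problem is \emph{$\cls{C}$-hard} if every property of ordered structures that is decidable in $\cls{C}$ reduces to it in this way.
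\end{definition}

Immerman \cite{Imm} showed that reachability and alternating reachability are complete for $\cls{NL}$ and $\cls{P}$ under reductions of this kind. In alternating reachability, a vertex is winning if it is the target, if it is existential and has a winning successor, or if it is universal, has a successor, and has only winning successors. The question is whether the source is winning. For a problem that ignores isolated elements, we may also let a formula restrict the universe, since the discarded elements can be left isolated.

\subsection{The Transfer Theorem}

We start from the configuration graphs used in \cite{GHIWY} for $\cls{XNL}$.

\begin{lemma}\label{lem:config}
Let $M$ be a deterministic, nondeterministic or alternating machine with an input of length $n$ and a binary work tape of $K\lceil\log n\rceil$ cells. Mark its initial configuration, a unique accepting configuration, and its universal configurations. With isolated vertices added, its configuration graph is separable, with $K+1$ coordinates of size $O(n\log n)$ and a number of colors that depends only on $M$. The presentation can be computed in time $g(K)n^{O(1)}$.
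\end{lemma}

\begin{proof}
Coordinate $0$ holds the state and the position of the input head. Coordinate $i\ge1$ holds the $i$-th block of $\lceil\log n\rceil$ work cells, and the position of the work head in this block or a symbol for its absence. A tuple is a configuration if exactly one block holds the head.

For a pair of tuples, coordinate $0$ reports the two states, the scanned input symbol, and whether the input head moves left, moves right, stays, or does none of these. Each block reports the following:
\begin{itemize}
\item whether the head is present, and whether it is in the first or last cell, before and after;
\item whether the head moves left, moves right, stays, or does none of these;
\item the old and new bits at the old head position, and whether all other bits are unchanged.
\end{itemize}
These reports determine whether the pair is a transition. The marked sets are clearly separable.
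\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
A first-order reduction of dimension $j$ maps separable structures to separable structures in $\fpt$ time. Indeed, identify $(V_1\times\dots\times V_d)^j$ with $V_1^j\times\dots\times V_d^j$. An $r$-ary relation of the output is an $rj$-ary relation on the input, and Lemma~\ref{lem:closure} colors each $V_i^{rj}=(V_i^j)^r$. The coordinates grow to size $n^j$, and $N$ grows to $N^j$.

It therefore suffices to find one problem in $\cls{C}$ whose factored version is $\cls{XC}$-hard. We apply Lemma~\ref{lem:config} with $K=O(f(k))$, first appending $f(k)$ to the input if needed. For $\cls{NL}$, the problem is reachability. For $\cls{P}$, it is alternating reachability, since time $T$ is contained in alternating space $O(\log T)$ \cite{CKS}. For $\cls{L}$, it is undirected reachability, which is in $\cls{L}$ \cite{Rei}. Here we use that a deterministic configuration graph has outdegree at most one and the accepting configuration is a sink. So ignoring directions does not change which vertices reach it.

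If $\Pi\in\cls{C}$, we run its algorithm on the explicit structure, whose bits can be recomputed on demand in space $g(k)\log n$. This gives membership in $\cls{XC}$.

Finally, let $\cls{C}=\cls{P}$. By the time hierarchy theorem, there is a constant $c_0$ such that, for every large $a$, some language is decidable in time $n^a$ on a one-tape machine but not in time $O(n^{a/c_0})$ in the model of our algorithms. The reduction above maps it to instances of $\Pi$ with a constant parameter, coordinates of size $n^{O(1)}$, and $N=O(n^{c_1a})$. Neither $c_1$ nor the exponent $O(1)$ depends on $a$. An algorithm with running time $g(k)n^CN^\eps$ and $\eps=1/(2c_0c_1)$ would decide the language in time $n^{O(C+1)+a/(2c_0)}$. This is a contradiction for large $a$.
\end{proof}

\subsection{A \textbf{P}-Complete Problem that Becomes Tractable}

Call a graph \emph{square-free} if no two distinct vertices have two common out-neighbors. The point of the example is that large dense square-free graphs cannot be factored.

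\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Two players alternately move a token along the edges of $G$, starting at $s$, and a player who cannot move loses. Deciding whether the first player wins is $\cls{P}$-complete under logspace reductions \cite{GHR}. Let $\Pi$ consist of the pairs $(G,s)$ where the first player wins, $G$ is square-free, and $|E(G)|\ge|V(G)|^{4/3}$.

The problem $\Pi$ is still $\cls{P}$-complete. Replace every edge by a path of three edges, which keeps the winner and makes the graph square-free. Then add a disjoint copy of the incidence graph of the points and nonvertical lines of $\mathbb{F}_p^2$, directed from points to lines. It is square-free and has $2p^2$ vertices and $p^3$ edges. It suffices to take a prime $p$ that is larger than $100$ and than the current number of vertices.

Now let $G$ be a square-free factored graph. By Lemma~\ref{lem:nf}(a), $E(G)$ is a union of at most $g(k)$ nonempty products $E_1\times\dots\times E_d$ of relations on sets of size at most $kn+1$. If some $E_i$ has a vertex of outdegree at least two, and some $E_j$ with $j\neq i$ has a vertex of indegree at least two, then the product is not square-free. Hence in each product all outdegrees are at most one, or all indegrees are at most one, or all but one of the $E_i$ are partial matchings. In every case the product has at most $(kn+1)N$ edges. So $|E(G)|\le g(k)(kn+1)N$.

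To decide $\Pi$, compute $N$ and $|E(G)|$ by Theorem~\ref{thm:fo}, and reject unless
\[
N^{4/3}\le |E(G)|\le g(k)(kn+1)N .
\]
In the remaining case $N\le(g(k)(kn+1))^3$, so we can construct $G$ explicitly.
\end{proof}

\section{Homomorphism-Closed Properties on Factored Graphs}\label{sec:hom}

\subsection{The Key Reduction}

For an element $w$, write $w^{(d)}=(w,\dots,w)$ for its diagonal point in a $d$-th power. Theorem~\ref{thm:hom} rests on the following lemma.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $Q$ be closed under homomorphisms and not finitely generated on treewidth $t$. There is a constant $b_0$ such that, for infinitely many $\ell$, there are a structure $F$ with at most $2^{b_0\ell}$ elements and a set $C$ of $\ell$ of its elements with the following property. For every $d\ge1$, there is a structure $F^{[d]}$ with universe $F^d$ such that:
\begin{enumerate}[(i)]
\item $F^{[d]}$ is separable, with a number of colors that depends only on $\sigma$ and $t$.
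\item Let $(S_z)_{z\in Z}$ be a nonempty finite family of subsets of $F^d$, each containing $w^{(d)}$ for all $w\notin C$. The disjoint union of the structures $F^{[d]}|S_z$ is in $Q$ if and only if some $S_z$ contains $w^{(d)}$ for all $w\in C$.
\end{enumerate}
\end{lemma}

We first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Fix $d$ and $\beta$, and take $\ell$, $F$ and $C$ from Lemma~\ref{lem:key}. Let $\varphi$ have $d\ell$ variables and $\beta\ell$ clauses. Write an assignment as $z=(z_1,\dots,z_d)$ with $z_i\in\{0,1\}^\ell$. Distribute the clauses among the elements of $C$, giving a list of $\beta$ clauses to each.

For $w\in C$, let $\mu_i(w,z_i)\in\{0,1\}^\beta$ indicate which clauses on the list of $w$ contain a literal made true by $z_i$. For $w\notin C$, let $\mu_i(w,z_i)=1^\beta$. Using bitwise disjunction, define
\[
S_z=\Bigl\{(w_1,\dots,w_d):\ \bigvee_{i=1}^d\mu_i(w_i,z_i)=1^\beta\Bigr\}.
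\]
For $w\in C$, the point $w^{(d)}$ lies in $S_z$ exactly when $z$ satisfies all clauses on the list of $w$. By Lemma~\ref{lem:key}(ii), the disjoint union $G$ of the structures $F^{[d]}|S_z$ is in $Q$ exactly when $\varphi$ is satisfiable.

View the universe of $G$ as $(F\times\{0,1\}^\ell)^d$. For a tuple, coordinate $i$ reports its color in $F^{[d]}$, whether all entries have the same $z_i$, and the value of $\mu_i$ at each entry. So $G$ is separable, and the number of colors depends only on $\sigma$, $t$ and $\beta$. Its coordinates have size at most $2^{(b_0+1)\ell}$. With $F^{[d]}$ hardwired, the presentation is computed by a circuit of size $2^{b\ell}$ for all large $\ell$, where $b$ depends only on $b_0$ and $\sigma$. Lemma~\ref{lem:crit} applies.
\end{proof}

The next three subsections prove Lemma~\ref{lem:key}.

\subsection{Proof Setup}

\begin{definition}[Layout]
A \emph{$t$-layout} of a structure $A$ is an acyclic digraph $D$ on its universe such that:
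\begin{enumerate}[(L1)]
\item every vertex has at most $t$ out-neighbors;
\item any two distinct out-neighbors of a vertex are joined by an arc;
\item any two distinct entries of a tuple of $A$ are joined by an arc.
\end{enumerate}
Its \emph{height} is the length of a longest directed path. Let $\mathcal K_{t,h}$ be the class of structures with a $t$-layout of height at most $h$.
\end{definition}

A structure of treewidth at most $t$ has a $t$-layout: orient a chordal completion along a perfect elimination ordering. The class $\mathcal K_{t,h}$ is closed under disjoint unions, induced substructures, and deletion of tuples.

By (L2) and acyclicity, the out-neighbors of $w$ can be listed in a unique way as $a_1(w),\dots,a_s(w)$ so that there is an arc from $a_p(w)$ to $a_q(w)$ whenever $p<q$. Call $a_1(w)$ the \emph{parent} of $w$. Every other out-neighbor of $w$ is an out-neighbor of its parent. By induction, every arc leads from a vertex to one of its ancestors in the resulting rooted forest.

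\begin{lemma}\label{lem:layout}
Layouts have the following properties.
\begin{enumerate}[(a)]
\item $\mathcal K_{t,h}$ contains finitely many cores, up to isomorphism.
\item Up to isomorphism, at most $2^{O(j)}$ structures with $j$ elements have a $t$-layout. The constant depends only on $\sigma$ and $t$.
\item Let $K$ be a nonempty set that is connected in the underlying undirected graph of a layout. Then exactly one element of $K$, its \emph{top}, is reachable by a directed path of the layout from every element of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The forest shows that the tree-depth is at most $h+1$, so Lemma~\ref{lem:td} applies.

(b) There are at most $4^j$ shapes for the forest. Going down from the roots, specify for each $w$ which of its parent and its parent's out-neighbors are out-neighbors of $w$. Also specify the tuples that contain $w$ and otherwise use only out-neighbors of $w$. Every tuple is of this form for its deepest entry. There is a bounded number of choices for each $w$.

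(c) Let $y\in K$ have minimum depth in the forest, and let $x\in K$ lie in the subtree of $y$. A neighbor of $x$ in $K$ is a descendant or an ancestor of $x$, and its depth is at least that of $y$. So it also lies in the subtree of $y$. Since $K$ is connected, all of $K$ lies in this subtree, and parent arcs lead to $y$. Uniqueness follows from acyclicity.
\end{proof}

\subsection{A Power that Preserves Layouts}

Fix a structure $F$ with a $t$-layout $D$ of height at most $h$. For $p<q$, the vertex $a_q(w)$ is an out-neighbor of $a_p(w)$. So there is a unique index $\phi_w(p,q)$ with
\begin{equation}\label{eq:type}
a_{\phi_w(p,q)}\bigl(a_p(w)\bigr)=a_q(w).
\end{equation}
The \emph{type} of $w$ consists of its outdegree and the function $\phi_w$. The number of types depends only on $t$.

Call $\bar w=(w_1,\dots,w_d)\in F^d$ \emph{uniform} if all its coordinates have the same type. For such a point, put $a_p(\bar w)=(a_p(w_1),\dots,a_p(w_d))$. Let $D^{[d]}$ be the digraph on $F^d$ with an arc from $\bar w$ to $a_p(\bar w)$ whenever both points are uniform. Let $\pi_i:F^d\to F$ be the $i$-th projection.

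\begin{definition}
The structure $F^{[d]}$ has universe $F^d$. A tuple is in its relation $R$ if all entries are uniform, any two distinct entries are joined by an arc of $D^{[d]}$, and each $\pi_i$ maps the tuple into the relation $R$ of $F$.
\end{definition}

\begin{lemma}\label{lem:power}
The digraph $D^{[d]}$ is a $t$-layout of $F^{[d]}$ of height at most $h$. Each $\pi_i$ is a homomorphism $F^{[d]}\to F$ and maps arcs to arcs. The map $w\mapsto w^{(d)}$ is a homomorphism $F\to F^{[d]}$. Finally, $F^{[d]}$ is separable, with a number of colors that depends only on $\sigma$ and $t$.
\end{lemma}

\begin{proof}
By definition, the projections preserve tuples and arcs. Hence $D^{[d]}$ is acyclic and has height at most $h$. Conditions (L1) and (L3) are immediate. For (L2), let $a_p(\bar w)$ and $a_q(\bar w)$ be out-neighbors of $\bar w$, with $p<q$. Both are uniform. Since $\bar w$ is uniform, \eqref{eq:type} holds with the same index $\phi(p,q)$ in every coordinate. So $a_q(\bar w)=a_{\phi(p,q)}(a_p(\bar w))$, which gives the required arc.

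Diagonal points are uniform, and each arc of $D$ gives an arc between the corresponding diagonal points. By (L3) for $F$, the diagonal map preserves tuples.

For separability, a coordinate reports the types of the entries and whether the tuple is in the relation $R$ of $F$. For each ordered pair $(w,w')$ of entries, it also reports whether $w'=w$, and for which $p$, if any, $w'=a_p(w)$.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $F$ be a core, and let $f:F\to F^{[d]}$ be a homomorphism such that $\pi_1\circ f$ is the identity. Then $f(w)=w^{(d)}$ for every $w$.
\end{lemma}

\begin{proof}
Each $f_i=\pi_i\circ f$ is an endomorphism of a core, and so an automorphism. Let $X$ be the set of elements fixed by all $f_i$. Suppose that $X$ is not all of $F$, and let $K$ be a connected component of $F-X$.

We claim that $f_i(K)=K$ for every $i$. Since $f_i$ fixes $X$, it permutes the components of $F-X$. Consider the map that equals $f_i$ on $K$ and the identity elsewhere. Every tuple that meets $K$ lies in $K\cup X$, where this map agrees with $f_i$. So the map is an endomorphism. If $f_i(K)\ne K$, its image misses $K$, which is impossible in a core.

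The map $f$ is injective and preserves tuples, so by (L3) the set $f(K)$ is connected in $D^{[d]}$. Let $f(y)$, with $y\in K$, be its top. The projection $\pi_i$ preserves directed paths. Hence $f_i(y)$ lies in $K$ and is reachable in $D$ from every element of $f_i(K)=K$. Thus $f_i(y)$ is the top of $K$ in $D$, which does not depend on $i$. Since $f_1(y)=y$, we get $y\in X$, a contradiction.
\end{proof}

\subsection{Proof of the Key Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $M$ be arbitrary. By assumption, some $A\in Q$ of treewidth at most $t$ receives no homomorphism from a member of $Q$ with at most $M$ elements. Choose $h$ with $A\in\mathcal K_{t,h}$.

Consider the cores in $Q\cap\mathcal K_{t,h}$ that map to $A$. The core of $A$ is one of them, and by Lemma~\ref{lem:layout}(a) there are finitely many. Let $F$ be one that is minimal in the homomorphism order. Then $|F|>M$. Moreover,
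\begin{equation}\label{eq:min}
\text{if } G\in\mathcal K_{t,h} \text{ and } G\to F, \text{ then}\quad G\in Q\iff F\to G .
\end{equation}
Indeed, if $G\in Q$, then the core of $G$ is among the candidates and maps to $F$, so minimality gives $F\to G$. The converse is closure under homomorphisms.

Let $C$ be a largest connected component of $F$, and put $\ell=|C|$. The components of a core are pairwise nonisomorphic. So Lemma~\ref{lem:layout}(b) gives $|F|\le2^{b_0\ell}$, where $b_0$ depends only on $\sigma$ and $t$. In particular $\ell$ tends to infinity with $M$, and we may assume $\ell\ge2$. Define $F^{[d]}$ from a $t$-layout of $F$ of height at most $h$. Part (i) is in Lemma~\ref{lem:power}.

For (ii), let $G$ be the disjoint union of the structures $F^{[d]}|S_z$. By Lemma~\ref{lem:power}, $G\in\mathcal K_{t,h}$ and $G\to F$, so \eqref{eq:min} applies. If some $S_z$ contains the diagonal points of $C$, it contains all diagonal points. Then $F\to G$, and $G\in Q$.

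Conversely, let $G\in Q$, and take a homomorphism $f':F\to G$. Forgetting the index $z$ turns it into a homomorphism $f:F\to F^{[d]}$. The map $\pi_1\circ f$ is an automorphism of $F$. After precomposing $f'$ with its inverse, we may assume that it is the identity. Lemma~\ref{lem:rigid} now gives $f(w)=w^{(d)}$ for all $w$. Since $C$ is connected, $f'(C)$ lies in a single summand $F^{[d]}|S_z$. Since $\ell\ge2$, every $w\in C$ occurs in a tuple, so its image is not isolated. Therefore $w^{(d)}\in S_z$ for all $w\in C$.
\end{proof}

\subsection{Datalog Queries}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $Q$ be a Datalog query that is not first-order definable. Then $Q$ is not finitely generated. For some $t$, every member of $Q$ receives a homomorphism from a member of treewidth at most $t$. So $Q$ is not finitely generated on treewidth $t$, and Theorem~\ref{thm:hom} applies.
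\end{proof}

The same construction separates the two sides of the dichotomy logically, with no hypothesis.

\begin{corollary}\label{cor:ag}
Suppose an $\fom$ sentence agrees with a Datalog query $Q$ on every structure under every order. Then $Q$ is finitely generated.
\end{corollary}

\begin{proof}
Otherwise apply Lemma~\ref{lem:key} with $d=2$. For $X,Y\subseteq C$, let $S$ contain the pairs $(w_1,w_2)$ with $w_1\notin C\setminus X$ or $w_2\notin C\setminus Y$. Then $F^{[2]}|S\in Q$ exactly when $X\cup Y=C$. This structure is separable with a bounded number of colors. Its tables do not depend on $X$ or $Y$, its first colorings do not depend on $Y$, and its second colorings do not depend on $X$.

By Lemma~\ref{lem:closure}, the truth of the sentence is determined by one color depending on $X$ and one depending on $Y$, both from a set whose size is independent of $\ell$. But any two of the $2^\ell$ sets $X$ are distinguished by some $Y$. This is impossible for large $\ell$.
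\end{proof}

\subsection{Constraint Satisfaction}\label{sec:csp}

The complement of $\CSP(H)$ need not be a Datalog query. We show that Theorem~\ref{thm:hom} applies to it nevertheless, using the gadget of \cite{LLT,LT}.

Let $X$ be an undirected graph with distinct vertices $x_0$ and $x_1$. On $X\times H\times H$, put a tuple in the relation $R$ if its first coordinates lie in one edge or one vertex of $X$, and its second and third coordinates both form tuples of $R$ in $H$. Then identify $(x_0,a,b)$ with $(x_0,a,b')$, and $(x_1,a,b)$ with $(x_1,a',b)$, for all $a,a',b,b'$. Call the result $P(X)$.

If $x_0$ and $x_1$ lie in different components of $X$, then $P(X)\to H$. Indeed, use the second coordinate over the component of $x_0$ and the third coordinate elsewhere. Write $P_j$ for $P(X)$ when $X$ is the path $0,1,\dots,j$ with ends $x_0=0$ and $x_1=j$. We call the first coordinate of an element of $P_j$ its \emph{level}.

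\begin{lemma}[\cite{LLT,LT}]\label{lem:pinch}
If $P_j\to H$ for some $j\ge1$, then the complement of $\CSP(H)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $A\not\to H$. The sparse incomparability lemma \cite{FV} gives a structure $A'$ with $A'\to A$ and $A'\not\to H$ whose incidence multigraph has arbitrarily large girth. Replace $A'$ by a minimal induced substructure that does not map to $H$. It is connected.

Suppose that $x,y\in A'$ are at distance at least $j+2$. Take homomorphisms $f:A'-y\to H$ and $f':A'-x\to H$. Send $w$ to $(\lambda(w),f(w),f'(w))$, where $\lambda(w)$ is $\mathrm{dist}(x,w)-1$ truncated to the range $[0,j]$. A tuple containing $x$ lies entirely at level $0$, where $f'$ is ignored. A tuple containing $y$ lies entirely at level $j$, where $f$ is ignored. On all other tuples both $f$ and $f'$ are defined. Thus $A'\to P_j\to H$, a contradiction.

So $A'$ has diameter at most $j+1$. For a large enough girth, its incidence graph is then a tree, and its tree-depth is bounded in terms of $j$ and $\sigma$. By Lemma~\ref{lem:td}, its core has bounded size.
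\end{proof}

\begin{theorem}[Includes Theorem~\ref{thm:main}(b)]
If $\CSP(H)$ is not first-order definable, then its factored version is $\cls{XL}$-hard. Assuming ETH, it also resists factoring.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pinch}, no $P_j$ maps to $H$. If a path of length $j$ joins $x_0$ and $x_1$ in $X$, then $P_j\to P(X)$. Hence $P(X)\not\to H$ exactly when $x_0$ and $x_1$ are connected. Up to isolated elements, $X\mapsto P(X)$ is a first-order reduction of dimension three: name the elements of $H$ by the first $|H|$ vertices of $X$, and represent each identified class by its least member. The proof of Theorem~\ref{thm:transfer} gives $\cls{XL}$-hardness, since $\cls{XL}$ is closed under complement.

Each $P_j$ has treewidth at most $2|H|^2$. The image in $P_j$ of a structure with at most $j$ elements misses a level. It therefore maps to $H$, by the second coordinate below that level and the third coordinate above it. So the complement of $\CSP(H)$ is not finitely generated on treewidth $2|H|^2$, and Theorem~\ref{thm:hom} applies.
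\end{proof}

\section{Hereditary Properties on Factored Graphs}\label{sec:her}

All graphs in this section are undirected. An \emph{obstruction} of a hereditary class $\Pi$ is a graph outside $\Pi$ whose proper induced subgraphs are all in $\Pi$. If $\Pi$ is additive, its obstructions are connected.

\begin{proof}[Proof of Theorem~\ref{thm:her}]
We may assume $\Delta\ge2$. Let $F$ be a large obstruction of maximum degree at most $\Delta$. Fix a vertex $x$, let $\lambda(w)=\mathrm{dist}(x,w)$, and let $y$ maximize $\lambda$. Put $\ell=\lambda(y)$. Then $|F|\le\Delta^{\ell+1}$, so we obtain infinitely many values of $\ell$.

Let $\varphi$ have $d\ell$ variables and $\beta\ell$ clauses. Split the variables into $d$ blocks of size $\ell$. Split the clauses into lists of length $\beta$, indexed by $\Z_\ell$.

\paragraph{A Permutation that Evaluates the Formula.}
Let
\[
Z=\bigl(\{0,1\}^\ell\times\Z_\ell\bigr)^d\times\Z_{\beta\ell+1}.
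\]
A point $\zeta\in Z$ consists of an assignment $z_i$ and a \emph{clock} $u_i$ for each block, together with a \emph{counter}. Let $\mu_i(z_i,u_i)\in\{0,1\}^\beta$ indicate which clauses on list $u_i$ contain a literal made true by $z_i$. Define $\rho:Z\to Z$ as follows. It adds the number of zeros in $\bigvee_i\mu_i(z_i,u_i)$ to the counter, and then increments every clock. Both steps are invertible, so $\rho$ is a permutation.

Call $\zeta$ \emph{initial} if its clocks and its counter are all zero. For an initial $\zeta$, the counter of $\rho^\ell(\zeta)$ is the number of clauses violated by $(z_1,\dots,z_d)$.

\paragraph{Factored Graph Construction.}
On $V(F)\times Z$, join $(w,\zeta)$ and $(w',\zeta')$ if $ww'\in E(F)$ and
\[
\zeta'=\rho^{\lambda(w')-\lambda(w)}(\zeta).
\]
This graph is the disjoint union of the copies
\[
F_\zeta=\{(w,\rho^{\lambda(w)}(\zeta)):w\in V(F)\},\qquad \zeta\in Z,
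\]
of $F$. Delete all edges at $(x,\zeta)$ whenever $\zeta$ is not initial. Delete all edges at $(y,\zeta)$ whenever the counter of $\zeta$ is nonzero. Call the result $G$.

The copy $F_\zeta$ is intact exactly when $\zeta$ is initial and its assignment satisfies $\varphi$. Every other copy is a disjoint union of proper induced subgraphs of $F$, counting isolated vertices. Since $\Pi$ is hereditary and additive, $G\in\Pi$ exactly when $\varphi$ is unsatisfiable.

\paragraph{Reduction Complexity.}
The graph $G$ has $d+2$ coordinates. The first reports whether $ww'\in E(F)$. If so, it reports $\lambda(w')-\lambda(w)\in\{-1,0,1\}$ and which of $w,w'$ equal $x$ or $y$. Block $i$ reports whether $z_i$ is unchanged, whether the clock changes by $-1$, $0$ or $1$, which of the two clocks are zero, and $\mu_i$ at both ends. The counter reports which of its two values are zero, and their difference if it lies between $-\beta$ and $\beta$.

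These reports determine adjacency, and the number of colors depends only on $\beta$. For large $\ell$, each coordinate has size $2^{O(\ell)}$, and a circuit of size $2^{O(\ell)}$ with $F$ hardwired computes the presentation. The constants in the exponents depend only on $\Delta$. Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c) and (d)]
A hereditary class with finitely many obstructions is first-order definable. So suppose that $\Pi$ is not first-order definable.

In case (c), let all members of $\Pi$ have degree at most $\Delta$. Then its infinitely many obstructions have degree at most $\Delta+1$, and Theorem~\ref{thm:her} applies.

In case (d), there are infinitely many graphs outside $\Pi$ whose proper subgraphs are all in $\Pi$, and each of them is an obstruction. Each is a minimal graph containing one of the finitely many excluded minors of $\Pi$ \cite{RS}. In such a graph the branch sets are trees, and every leaf of a branch set is incident with an edge to another branch set. Hence its maximum degree is at most that of the minor. Theorem~\ref{thm:her} applies again.
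\end{proof}

\section{Conclusion and Future Work}

For Datalog queries, finite-domain constraint satisfaction, and two broad families of graph classes, a factored representation gives fixed-parameter tractability exactly for the first-order properties, assuming ETH. Every other property in these families needs time polynomial in the size of the explicit graph. For problems that are $\cls{P}$-hard under first-order reductions, this lower bound is unconditional.

We have not classified all homomorphism-closed properties. The remaining case consists of those that are finitely generated on every fixed treewidth without being finitely generated. Our power construction does not reach them, because its number of colors grows with the treewidth. Hereditary classes whose large obstructions all have large degree are also open.

Two quantitative questions remain. Can the lower bound for Datalog be based on a uniform hypothesis? Also, the function $g$ in Theorem~\ref{thm:fo} is a tower of exponentials whose height grows with the quantifier depth. It would be interesting to know for which fragments of first-order logic this can be avoided.

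\end{document}
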